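\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\diag{\operatorname{diag}}
\def\Pt{\operatorname{Pt}}
\def\fm{\mathfrak{m}}
\def\tl{\trianglelefteq}
\newcommand{\oarc}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\CJ}{\c{C}anak\c{c}\i\ and J\o rgensen}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Weak friezes, crossing diagonals, and $T$-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

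\begin{abstract}
\CJ\ proved that the weak friezes with respect to a dissection of a polygon are characterised by a $T$-path formula.

We replace the dissection by an arbitrary set of diagonals, which may cross. For every such set and every semifield of values, we decide whether a $T$-path formula characterises the weak friezes. It always does if addition is cancellative. The remaining semifields fall into two classes, each governed by an explicit combinatorial condition.

We also determine when all weak friezes are friezes, and prove a non-commutative version in which two $T$-path formulae are needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A weak frieze satisfies the Ptolemy relations along a chosen set $D$ of diagonals of a polygon. When no two diagonals in $D$ cross, \CJ\ showed that this is equivalent to a $T$-path formula \cite[thm.\ A]{CJ}. We drop the non-crossing hypothesis and find all sets $D$ and all semifields for which a $T$-path formula still characterises weak friezes. See Definitions \ref{def:weak}--\ref{def:test} and Theorem \ref{thm:A}.

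Friezes originate in \cite{Cox}, and the $T$-path formula for triangulations is due to Schiffler \cite[thm.\ 1.2]{Sch}. The closest sequel to \cite{CJ} is by Cuntz, Holm, and J\o rgensen \cite[thm.\ B]{CHJ}, who allow values in a non-commutative ring and thereby generalise \cite[thm.\ 2.10]{BR}. Weak friezes and their $T$-paths are studied further in \cite{HJ} and \cite[sec.\ 8]{BC}. In all these papers the chosen diagonals are pairwise non-crossing.

The main step towards Theorem \ref{thm:A} is Theorem \ref{thm:B}, which says when the relations along $D$ force all Ptolemy relations. Theorem \ref{thm:C} removes the non-crossing hypothesis from \cite[thm.\ B]{CHJ}. The results of \cite{CJ} and \cite{CHJ} on dissections are used in our proofs, and are restated in Theorem \ref{thm:known}.

\subsection{Weak friezes and semifields}

A \emph{semifield} $K$ is a multiplicative abelian group with an associative, commutative addition over which multiplication distributes. We write $\diag(P)$ for the set of two-element sets of vertices of a polygon $P$. These \emph{diagonals} are either \emph{edges} or \emph{internal}. A \emph{dissection} is a set of pairwise non-crossing internal diagonals.

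\begin{Definition}[Weak friezes]\label{def:weak}
Let $f:\diag(P)\to K$ be a map. A diagonal $\{\alpha,\gamma\}$ is \emph{exact} for $f$ if the Ptolemy relation
\begin{equation}\label{equ:Ptolemy}
 f(\alpha,\gamma)f(\beta,\delta)=f(\alpha,\beta)f(\gamma,\delta)+f(\alpha,\delta)f(\beta,\gamma)
\end{equation}
holds whenever $\{\beta,\delta\}$ crosses it. If $D$ is any set of internal diagonals, then $f$ is a \emph{weak frieze with respect to $D$} if each diagonal in $D$ is exact. It is a \emph{frieze} if all diagonals are exact.
\end{Definition}

For dissections this is \cite[def.\ 0.1]{CJ}, and the theory is the same over all semifields. With crossings, it depends on the following trichotomy.

\begin{Definition}[Types]\label{def:types}
The semifield $K$ has
\begin{itemize}
\item \emph{type I} if $a+x=a+y$ implies $x=y$;
\item \emph{type II} if it does not have type I, but $1+u=1+1$ implies $u=1$;
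\item \emph{type III} if $1+u=1+1$ for some $u\neq1$.
\end{itemize}
\end{Definition}

The positive reals have type I and the tropical semifield $(\BZ,\max,+)$ has type III. An example of type II consists of the monomials $at^i$ with $a\in\BR_{>0}$ and $i\in\BZ$, where addition retains only the leading term of the usual sum.

\subsection{$T$-paths}

\begin{Definition}[The $T$-path formula, {\cite[def.\ 0.2]{CJ}}]\label{def:T}
Let $F$ be a dissection and $\alpha\neq\beta$ vertices. A \emph{$T$-path} from $\alpha$ to $\beta$ is a sequence of vertices $\alpha=\pi_1,\ldots,\pi_p=\beta$ with two properties. The steps $\{\pi_i,\pi_{i+1}\}$ are distinct diagonals, none of which crosses a member of $F$. The steps with $i$ even belong to $F$ and cross $\{\alpha,\beta\}$ at distinct points, in order from $\alpha$ to $\beta$.

A map $f$ satisfies the \emph{$T$-path formula with respect to $F$} if, for all $\alpha\neq\beta$,
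\[
 f(\alpha,\beta)=\sum_{\pi}f(\pi_1,\pi_2)f(\pi_3,\pi_2)^{-1}f(\pi_3,\pi_4)\cdots f(\pi_{p-1},\pi_p),
\]
where $\pi$ runs through the $T$-paths from $\alpha$ to $\beta$.
\end{Definition}

\begin{Definition}[Resolutions]\label{def:resolution}
Let $D$ be a set of internal diagonals of $P$. Its \emph{crossing graph} has vertex set $D$, and two diagonals are joined if they cross. A \emph{block} is a connected component $C$ with at least two elements. Its \emph{hull} $Q_C$ is the subpolygon formed by the end points of the diagonals in $C$.

A \emph{resolution} of $D$ is obtained by replacing each block $C$ with a triangulation of $Q_C$, together with those edges of $Q_C$ which are internal diagonals of $P$.
\end{Definition}

Resolutions are dissections by Lemma \ref{lem:blocks}. The only resolution of a dissection is the dissection itself.

\begin{Definition}[Test sets]\label{def:test}
A \emph{test set} of a polygon is a set $S$ of its edges, where $|S|=4$ if $K$ has type II, while $|S|$ is any even number $\geqslant4$ if $K$ has type III. A diagonal \emph{splits} $S$ if it has a positive even number of edges from $S$ on each side.
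\end{Definition}

Our main result is the following.

\begin{ThmIntro}[Crossing diagonals and $T$-paths]\label{thm:A}
Let $K$ be a semifield, $D$ an arbitrary set of internal diagonals of a polygon $P$, and $E$ a resolution of $D$. Each map $\diag(P)\to K$ satisfying the $T$-path formula with respect to $E$ is a weak frieze with respect to $D$. Moreover, the following are equivalent.
\begin{enumerate}
\item The weak friezes with respect to $D$ are precisely the maps satisfying the $T$-path formula with respect to $E$.
\item The weak friezes with respect to $D$ are precisely the maps satisfying the $T$-path formula with respect to some fixed dissection $F$.
\item Either $K$ has type I, or each block $C$ of $D$ satisfies both of these conditions:
\begin{itemize}
\item[(a)] each edge of $Q_C$ is an edge of $P$ or belongs to $D$;
\item[(b)] each test set of $Q_C$ is split by a diagonal in $C$.
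\end{itemize}
\end{enumerate}
\end{ThmIntro}

If $D$ is a dissection, then there are no blocks, so (iii) holds and (i) is \cite[thm.\ A]{CJ}. Two examples show that the three types behave differently.

First, take $D=\{\{1,4\},\{2,5\}\}$ in the pentagon with vertices $1,\ldots,5$. Condition (a) fails at $\{2,4\}$, so (i) holds in type I only. For instance, the tropical map with value $-1$ on $\{2,4\}$ and $0$ elsewhere is a weak frieze with respect to $D$ for which $\{2,4\}$ is not exact.

Secondly, let $D$ consist of the three long diagonals of a hexagon. Every set of four edges is split by one of them, but the set of all six edges is not. Hence (i) holds in types I and II and fails in type III.

\subsection{Forcing friezes}

Condition (b) comes from our second result.

\begin{ThmIntro}[When weak friezes are friezes]\label{thm:B}
Let $K$ have type II or III and let $D$ be a set of internal diagonals of $P$. Every weak frieze with respect to $D$ is a frieze if and only if each test set of $P$ is split by a diagonal in $D$.
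\end{ThmIntro}

\subsection{Non-commutative weak friezes}

Let $R$ be a ring and let $c$ assign an element $c_{\alpha\beta}\in R$ to each ordered pair of distinct vertices. Call $c$ \emph{invertible on} $\{\zeta,\eta\}$ if $c_{\zeta\eta}$ and $c_{\eta\zeta}$ are units. Such a diagonal is \emph{exact} if
\begin{equation}\label{equ:exchange}
 c_{\alpha\beta}=c_{\alpha\eta}c_{\zeta\eta}^{-1}c_{\zeta\beta}+c_{\alpha\zeta}c_{\eta\zeta}^{-1}c_{\eta\beta}
\end{equation}
whenever $\{\alpha,\beta\}$ crosses it. Weak friezes are defined by exactness as before; for dissections this is \cite[def.\ 0.2]{CHJ}. The $T$-path formula is that of Definition \ref{def:T}, with the factors in the order displayed.

\begin{ThmIntro}[The non-commutative case]\label{thm:C}
Let $D$ be a set of internal diagonals of $P$, and let $c$ be invertible on $D$ and on all diagonals of all hulls. Choose two neighbouring vertices in each hull. Let $E$ be the resolution which triangulates each hull by the diagonals at the first vertex, and $E'$ the one which uses the second. The following are equivalent.
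\begin{enumerate}
\item $c$ is a weak frieze with respect to $D$.
\item $c$ satisfies the $T$-path formula with respect to every resolution of $D$.
\item $c$ satisfies the $T$-path formulae with respect to $E$ and $E'$.
\end{enumerate}
\end{ThmIntro}

One resolution is not enough, even for $R=\mathbb{Q}$. Let $D$ consist of both internal diagonals of the square with vertices $1,2,3,4$. Set $c_{12}=c_{31}=2$, $c_{13}=3$, and all other values equal to $1$. Then $\{2,4\}$ is exact but $\{1,3\}$ is not.

Section \ref{sec:polygons} contains preliminaries and Section \ref{sec:C} proves Theorem \ref{thm:C}. Section \ref{sec:semifields} studies the failure of cancellation in semifields. Sections \ref{sec:B} and \ref{sec:A} prove Theorems \ref{thm:B} and \ref{thm:A}.

\section{Polygons, blocks, and exact diagonals}\label{sec:polygons}

A polygon is a cyclically ordered set of $n\geqslant3$ vertices, pictured as a convex $n$-gon, and $\alpha^+$ is the successor of $\alpha$. We write $[\zeta,\eta]$ for the arc of vertices from $\zeta$ to $\eta$ in the positive direction, and $\oarc{\zeta}{\eta}$ for this arc without its ends. The \emph{sides} of $\{\zeta,\eta\}$ are $[\zeta,\eta]$ and $[\eta,\zeta]$, and its \emph{open sides} are $\oarc{\zeta}{\eta}$ and $\oarc{\eta}{\zeta}$. If $\eta$ is the successor of $\zeta$ in a subpolygon $Q$, then the edge $\{\zeta,\eta\}$ of $Q$ \emph{cuts off} the arc $[\zeta,\eta]$ of $P$. The subpolygons into which a dissection divides $P$ are its \emph{cells}.

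We will use the following known results.

\begin{Theorem}\label{thm:known}
Let $F$ be a dissection of $P$.
\begin{enumerate}
\item A map $\diag(P)\to K$ is a weak frieze with respect to $F$ if and only if it satisfies the $T$-path formula with respect to $F$ \textup{\cite[thm.\ A]{CJ}}.
\item A weak frieze $\diag(P)\to K$ with respect to $F$ is a frieze if its restriction to each cell is a frieze \textup{\cite[thms.\ B and C]{CJ}}. In particular, it is a frieze if $F$ is a triangulation.
\item Part \textup{(i)} also holds for ring valued maps $c$ which are invertible on $F$ \textup{\cite[thm.\ B]{CHJ}}.
\end{enumerate}
\end{Theorem}

The next lemma is a form of the decomposition of Ptolemy diagrams into cliques and empty cells in \cite[thm.\ A(ii)]{HJR}, with hulls in the role of cliques.

\begin{Lemma}\label{lem:blocks}
Let $C$ be a block of $D$.
\begin{enumerate}
\item A diagonal which crosses a diagonal of $Q_C$ also crosses a member of $C$.
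\item A member of $D\setminus C$ has both end points in an arc cut off by an edge of $Q_C$.
\item Each resolution of $D$ is a dissection.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Suppose that $d$ crosses no member of $C$. Then $d\notin C$, so each member of $C$ lies in exactly one side of $d$. Members in different sides do not cross, so by connectedness one side contains all of $Q_C$.

(ii): By (i), a diagonal in $D\setminus C$ has an open side without vertices of $Q_C$.

(iii): By (i), a member of $D$ outside all blocks crosses no diagonal of a hull. If diagonals of two different hulls crossed, then two applications of (i) would give crossing members of different blocks.
\end{proof}

We adjoin a zero to $K$, write $K_0=K\cup\{0\}$, and set $f(\alpha,\alpha)=0$. Equation \eqref{equ:Ptolemy} is denoted $\Pt(\alpha,\beta,\gamma,\delta)$. It is unchanged by rotating or reversing the four entries, and holds trivially if two cyclically consecutive entries coincide. If $\{\zeta,\eta\}$ is exact and $\alpha$ lies in one of its sides, then
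\begin{equation}\label{equ:linear}
 f(\alpha,\beta)=\frac{f(\alpha,\eta)}{f(\zeta,\eta)}\,f(\zeta,\beta)+\frac{f(\alpha,\zeta)}{f(\zeta,\eta)}\,f(\eta,\beta)
\end{equation}
for all $\beta$ in the other side.

\begin{Lemma}\label{lem:substitution}
Let $f:\diag(P)\to K$ be a map.
\begin{enumerate}
\item Let $\{\zeta,\eta\}$ be exact, with $\alpha$ in one side and $\beta,\gamma,\delta$ in the other. Then $\Pt(\zeta,\beta,\gamma,\delta)$ and $\Pt(\eta,\beta,\gamma,\delta)$ together imply $\Pt(\alpha,\beta,\gamma,\delta)$.
\item Let $Q$ be a subpolygon whose edges are exact for $f$. If $f$ restricts to a frieze on $Q$, then all diagonals of $Q$ are exact for $f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Add the two relations with the coefficients from Equation \eqref{equ:linear}.

(ii): Let $\{\beta,\delta\}$ be a diagonal of $Q$, and let $\alpha,\gamma$ lie in opposite sides of it. If $\alpha\notin Q$, apply (i) to the edge of $Q$ which cuts off $\alpha$. This reduces $\Pt(\alpha,\beta,\gamma,\delta)$ to the case $\alpha\in Q$. In the same way we reduce to $\gamma\in Q$, and then the relation holds by assumption.
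\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Set $c_{\alpha\alpha}=0$ and let $r_\alpha$ be row $\alpha$ of the matrix $(c_{\alpha\beta})$. Suppose that $c$ is invertible on $\{\zeta,\eta\}$. Then Equation \eqref{equ:exchange} holds for all $\alpha\in[\zeta,\eta]$ and $\beta\in[\eta,\zeta]$ if and only if each such $r_\alpha$ agrees on the columns $[\eta,\zeta]$ with a left linear combination of $r_\zeta$ and $r_\eta$. Indeed, the columns $\zeta$ and $\eta$ force the coefficients to be those of Equation \eqref{equ:exchange}.

The first lemma gives the Ptolemy condition of \cite{HJR} for exact diagonals.

\begin{Lemma}\label{lem:ring}
Let $\alpha,\beta,\gamma,\delta$ be distinct vertices in cyclic order, and let $c$ be invertible on the six diagonals between them. If $\{\alpha,\gamma\}$ and $\{\beta,\delta\}$ are exact, then so are the other four.
\end{Lemma}

\begin{proof}
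By symmetry it is enough to treat $\{\beta,\gamma\}$. Let $\xi\in[\beta,\gamma]$. On the columns $[\gamma,\alpha]$, both $r_\xi$ and $r_\beta$ are left linear combinations of $r_\alpha$ and $r_\gamma$. The coefficient of $r_\alpha$ in $r_\beta$ is the unit $c_{\beta\gamma}c_{\alpha\gamma}^{-1}$. Hence
\[
 r_\xi=\lambda r_\beta+\mu r_\gamma\quad\mbox{on }[\gamma,\alpha]
\]
for some $\lambda,\mu\in R$. Using $\{\beta,\delta\}$ instead gives $r_\xi=\lambda'r_\beta+\mu'r_\gamma$ on $[\delta,\beta]$.

The columns $\delta,\alpha$ belong to both arcs. On these columns, $r_\alpha=(c_{\alpha\delta},0)$ and $r_\gamma=(c_{\gamma\delta},c_{\gamma\alpha})$ are left linearly independent, and therefore so are $r_\beta$ and $r_\gamma$. It follows that $(\lambda,\mu)=(\lambda',\mu')$, so $r_\xi=\lambda r_\beta+\mu r_\gamma$ on all of $[\gamma,\beta]$.

This proves the required equations with first index in $[\beta,\gamma]$. For the others, apply the same argument to the transposed matrix over the opposite ring, which has the same exact diagonals.
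\end{proof}

\begin{Lemma}\label{lem:connected}
Let $C$ be a set of exact diagonals with connected crossing graph, and let $Q$ be its set of end points. If $c$ is invertible on all diagonals with end points in $Q$, then these are all exact.
\end{Lemma}

\begin{proof}
Add the members of $C$ one at a time, so that each new one crosses an earlier one. Suppose that the claim holds for the set $Q'$ of end points obtained so far, and let $\{\zeta,\eta\}$ be the next diagonal. Both its open sides meet $Q'$. Given $\alpha\in Q'\setminus\{\zeta,\eta\}$, we can therefore choose $\beta\in Q'$ such that $\{\alpha,\beta\}$ crosses $\{\zeta,\eta\}$. By Lemma \ref{lem:ring}, the diagonals $\{\alpha,\zeta\}$ and $\{\alpha,\eta\}$ are exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i)$\Rightarrow$(ii): By Lemma \ref{lem:connected}, all diagonals of all hulls are exact. So $c$ is a weak frieze with respect to each resolution, and Theorem \ref{thm:known}(iii) applies.

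(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i): By Theorem \ref{thm:known}(iii), all members of $E\cup E'$ are exact. This includes the members of $D$ outside the blocks. Number the vertices of a hull $0,\ldots,m-1$ so that the chosen ones are $0$ and $1$. Then $\{0,2\}$ crosses all its internal diagonals at $1$, and $\{1,m-1\}$ crosses all those at $0$. By Lemma \ref{lem:connected}, every diagonal of the hull is exact.
\end{proof}

\section{Lemmas on semifields}\label{sec:semifields}

For $x,y\in K_0$, write $x\tl y$ if $x+z=ny$ for some $z\in K_0$ and some integer $n\geqslant1$. This is a preorder compatible with sums and products, and it satisfies $x\tl x+y$ and $x+x\tl x$. For $u\in K$ set
\[
 N(u)=\{\,\varepsilon\in K_0\mid 1+\varepsilon u=1+\varepsilon\,\}.
\]
Thus $a+bu=a+b$ if and only if $b/a\in N(u)$.

\begin{Lemma}\label{lem:N}
The set $N(u)$ is closed under addition and downward closed under $\tl$.
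\end{Lemma}

\begin{proof}
If $\varepsilon,\varepsilon'\in N(u)$, then $1+\varepsilon u+\varepsilon'u=1+\varepsilon+\varepsilon'u=1+\varepsilon+\varepsilon'$. It remains to show that $0\neq\sigma=\varepsilon+z\in N(u)$ implies $\varepsilon\in N(u)$. Set $\lambda=\varepsilon/\sigma$ and $\mu=z/\sigma$. Then $\lambda+\mu=1$, so
\[
 1+\varepsilon u=\mu+\lambda(1+\sigma u)=\mu+\lambda(1+\sigma)=1+\varepsilon.\qedhere
\]
\end{proof}

A totally ordered abelian group $\Lambda$, written multiplicatively, will be viewed as a semifield with addition $\max$. Its adjoined zero lies below all its elements. The next lemma is modelled on the representation of lattice ordered abelian groups by totally ordered ones. A related reduction to total preorders on semifields appears in \cite{Fritz}.

\begin{Lemma}\label{lem:localisation}
Let $u\neq1$ be an element of $K$. There are homomorphisms of semifields $K\to L$ and $\nu:L\to\Lambda$, with $\Lambda$ a totally ordered abelian group, such that $u$ does not map to $1$ in $L$ and the following holds in $L$.
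\begin{itemize}
\item[(L1)] If $a+x=a+y$ and $\nu(a)\leqslant\nu(x)=\nu(y)$, then $x=y$.
\end{itemize}
If $K$ does not have type III, then $L$ also has the following property.
\begin{itemize}
\item[(L2)] If $a+x=a+y$ and $\nu(a)\leqslant\nu(x)$, then $\nu(x)=\nu(y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $1$ belonged to both $N(u)$ and $N(u^{-1})$, then $u+u=1+u=1+1$, whence $u=1$. After possibly inverting $u$, we can thus assume $1\notin N(u)$.

Step 1: A maximal ideal. Set $O=\{\,x\in K_0\mid x\tl1\,\}$. By an ideal we mean a subset of $O$ which contains $0$, is closed under addition, and is downward closed. By Lemma \ref{lem:N} and Zorn's lemma, there is an ideal $\fm\supseteq N(u)\cap O$ which is maximal subject to $1\notin\fm$. Set $U=O\setminus\fm$.

For $e\in U$, the elements $x$ satisfying $x\tl e+m$ for some $m\in\fm$ form an ideal strictly larger than $\fm$. Hence
\begin{equation}\label{equ:maximal}
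 \mbox{for each $e\in U$ there is $m\in\fm$ with $1\tl e+m$.}
\end{equation}
If also $1\tl e'+m'$ with $e'\in U$ and $m'\in\fm$, then multiplying gives $1\tl ee'+m+m'$. So $U$ is closed under multiplication.

Step 2: The map $\nu$. For $x,y\in K$, write $x\preceq y$ if $ex\tl y$ for some $e\in U$. This is a preorder which extends $\tl$ and is compatible with multiplication. The elements $x/(x+y)$ and $y/(x+y)$ of $O$ have sum $1$, so one of them is in $U$. If it is the second, then $x\preceq x+y\preceq y\preceq x+y$, and symmetrically if it is the first. Hence $\preceq$ is total, its equivalence classes form a totally ordered group $\Lambda$, and the projection $\nu:K\to\Lambda$ satisfies $\nu(x+y)=\max\{\nu(x),\nu(y)\}$.

We record a consequence of Lemma \ref{lem:N}:
\begin{equation}\label{equ:meets}
 \mbox{if $b+y=b+1$ and $\nu(b)\leqslant1$, then $N(y)\cap U\neq\emptyset$.}
\end{equation}
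Indeed, $b^{-1}\in N(y)$, and $e\tl b^{-1}$ for some $e\in U$.

Step 3: The semifield $L$. Write $x\sim y$ if $\nu(x)=\nu(y)$ and $a+x=a+y$ for some $a\in K$ with $\nu(a)\leqslant\nu(x)$. This relation is reflexive and symmetric, and it is transitive because two witnesses $a,a'$ can be replaced by $a+a'$. It is preserved by adding or multiplying by an element of $K$. So $L=K/{\sim}$ is a semifield to which $\nu$ descends. Since $N(u)\cap U=\emptyset$, statement \eqref{equ:meets} shows $u\not\sim1$.

If $a+x\sim a+y$ and $\nu(a)\leqslant\nu(x)$, then adding a witness to $a$ gives
\begin{equation}\label{equ:lift}
 b+x=b+y\ \mbox{ in $K$, with }\nu(b)\leqslant\nu(x).
\end{equation}
This proves (L1).

Step 4: Property (L2). Assume that $K$ does not have type III. Dividing by $x$, we can assume $x=1$ in \eqref{equ:lift}. Then $\nu(y)\leqslant1$. Choose $e\in N(y)\cap U$ by \eqref{equ:meets}, choose $m$ by \eqref{equ:maximal}, and set $\sigma=e+m\in U$.

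We have $e/\sigma\tl e$, so $\sigma+ey=\sigma+e$ by Lemma \ref{lem:N}. Adding $m$ and dividing by $\sigma$ gives
\[
 1+\frac{ey+m}{\sigma}=1+1.
\]
The assumption on $K$ implies $ey+m=\sigma$, so $ey\in U$. Since $ey\tl y$, this shows $1\preceq y$. Hence $\nu(y)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

A set $S$ of edges of even size determines a colouring of the vertices in black and white, up to exchanging the colours, such that the colour changes exactly along the edges in $S$. A diagonal splits $S$ if and only if its end points have the same colour and the other colour occurs in both its open sides.

\begin{Lemma}\label{lem:examples}
Let $K$ have type II or III and let $S$ be a test set of $P$. There is a map $f_S:\diag(P)\to K$ whose exact diagonals are precisely those which do not split $S$.
\end{Lemma}

\begin{proof}
We first choose $u\neq1$ and $\varepsilon\in N(u)$ with $0\neq\varepsilon\tl1$. In type III we can take $\varepsilon=1$. In type II, choose $a+x=a+y$ with $x\neq y$, and take $u=y/x$ and $\varepsilon=x/(a+x)$. Then $\varepsilon\tl x/a\in N(u)$.

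Number the vertices $1,\ldots,n$ in cyclic order so that $\{n,1\}\in S$. Set $\ell_k=1$ if $\{k,k+1\}\in S$ and $\ell_k=\varepsilon$ otherwise, and set
\[
 g(i,j)=\ell_i+\cdots+\ell_{j-1}\quad\mbox{for }i<j.
\]
The identity $(x+y)(y+z)=xz+(x+y+z)y$ shows that $g$ is a frieze. All its values are $\tl1$. If $i,j$ have different colours, then $1\tl g(i,j)$. If one side of $\{i,j\}$ contains no edge from $S$, then $g(i,j)\tl\varepsilon$.

Let $f_S$ equal $ug$ on diagonals with two black end points and $g$ on all others. Consider $\Pt(\alpha,\beta,\gamma,\delta)$ for four distinct vertices in cyclic order.

If the number of black vertices is not two, then all three products are multiplied by the same power of $u$, so the relation holds. If the colours alternate, then only the left hand side is multiplied by $u$, so it fails.

In the remaining case we can assume that $\alpha,\beta$ are black and $\gamma,\delta$ white. The relation reads $a+b=a+bu$ with $a=g(\alpha,\delta)g(\beta,\gamma)$ and $b=g(\alpha,\beta)g(\gamma,\delta)$. We have $1\tl a$ and $b\tl\varepsilon$. The latter is clear if $\varepsilon=1$, and if $|S|=4$ then one of $[\alpha,\beta]$ and $[\gamma,\delta]$ contains no edge from $S$. So $b/a\in N(u)$ and the relation holds.

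Thus the relation fails exactly when the colours alternate, which proves the lemma.
\end{proof}

In the next proof, Step 1 establishes the inequalities of Kalmanson \cite{Kal}. Up to normalisation, the numbers $\rho(I,J)$ in Step 2 are the weights in the circular split decomposition of \cite{CF}.

\begin{Lemma}\label{lem:tropical}
Let $\Lambda$ be a totally ordered abelian group and $g:\diag(P)\to\Lambda$ a weak frieze with respect to $D$. If each set of edges of even size $\geqslant4$ is split by a diagonal in $D$, then $g$ is a frieze.
\end{Lemma}

\begin{proof}
Step 1: For each edge $\{\pi,\pi^+\}$, the function $h(\xi)=g(\xi,\pi^+)/g(\xi,\pi)$ is weakly increasing along $\oarc{\pi^+}{\pi}$.

Suppose that $\xi$ precedes $\xi'$ and $h(\xi)>h(\xi')=\tau$. Colour a vertex $\alpha$ white if $g(\alpha,\pi^+)\leqslant\tau g(\alpha,\pi)$, and black otherwise. The vertices $\pi^+,\xi,\xi',\pi$ are white, black, white, black. So the set $S$ of edges along which the colour changes has even size $\geqslant4$.

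Let $\{\zeta,\eta\}\in D$ have end points of the same colour, and let the edge $\{\pi,\pi^+\}$ lie in $[\eta,\zeta]$. For $\alpha\in\oarc{\zeta}{\eta}$, Equation \eqref{equ:linear} gives $\lambda,\mu\in\Lambda$ such that
\[
 g(\alpha,\beta)=\max\{\lambda g(\zeta,\beta),\mu g(\eta,\beta)\}\quad\mbox{for }\beta\in\{\pi,\pi^+\}.
\]
Hence $\alpha$ has the same colour as $\zeta$ and $\eta$. So no diagonal in $D$ splits $S$, a contradiction.

Step 2: For distinct vertices $\alpha,\beta,\gamma,\delta$ in cyclic order, set
\[
 \rho\big([\alpha,\beta],[\gamma,\delta]\big)=\frac{g(\alpha,\gamma)g(\beta,\delta)}{g(\alpha,\delta)g(\beta,\gamma)}.
\]
By telescoping, this is the product of the $\rho(I,J)$ over all edges $I$ in $[\alpha,\beta]$ and $J$ in $[\gamma,\delta]$. Each factor is $\geqslant1$ by Step 1. So $\Pt(\alpha,\beta,\gamma,\delta)$ fails if and only if both $\rho([\alpha,\beta],[\gamma,\delta])$ and $\rho([\beta,\gamma],[\delta,\alpha])$ exceed $1$. Equivalently, the four consecutive arcs contain edges $I_1,I_2,I_3,I_4$ with $\rho(I_1,I_3)>1$ and $\rho(I_2,I_4)>1$.

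If this happens, then the Ptolemy relation fails for every quadruple of vertices interlacing these four edges. Hence no diagonal splitting $\{I_1,I_2,I_3,I_4\}$ is exact, contrary to the assumption.
\end{proof}

\begin{Setup}\label{set:local}
In the next two results, $\nu:L\to\Lambda$ is a homomorphism from a semifield to a totally ordered abelian group which satisfies (L1), and $f:\diag(P)\to L$ is a map. We assume that (L2) holds or that $\nu\circ f$ is a frieze. These assumptions pass to subpolygons.
\end{Setup}

\begin{Lemma}\label{lem:uncrossing}
Let $\{\zeta,\eta\}$ and $\{\alpha,\beta\}$ be crossing exact diagonals. For $\xi\neq\zeta,\eta$, set $s(\xi)=\nu\big(f(\xi,\zeta)/f(\xi,\eta)\big)$.
\begin{enumerate}
\item If $s(\alpha)\geqslant s(\beta)$, then $\{\alpha,\zeta\}$ and $\{\beta,\eta\}$ are exact.
\item If $s(\alpha)<s(\beta)$, then $s(\xi)<s(\beta)$ for each $\xi\neq\zeta$ in the side of $\{\alpha,\zeta\}$ not containing $\beta$.
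\end{enumerate}
\end{Lemma}

\begin{proof}
Write $f_{\alpha\beta}=f(\alpha,\beta)$. Let $\xi$ lie in the open side of $\{\alpha,\zeta\}$ not containing $\beta$, so $\eta,\alpha,\xi,\zeta,\beta$ are in cyclic order in one of the two directions. Set
\[
 a=f_{\xi\eta}f_{\eta\alpha}f_{\zeta\beta},\qquad
 x=f_{\xi\eta}f_{\alpha\zeta}f_{\eta\beta},\qquad
 y=(f_{\eta\alpha}f_{\xi\zeta}+f_{\eta\zeta}f_{\alpha\xi})f_{\eta\beta}.
\]
The relations $\Pt(\eta,\alpha,\zeta,\beta)$, $\Pt(\eta,\alpha,\xi,\beta)$, and $\Pt(\eta,\xi,\zeta,\beta)$ hold by exactness. They give, in this order,
\begin{align*}
 a+x&=f_{\xi\eta}f_{\eta\zeta}f_{\alpha\beta}
 =f_{\eta\zeta}(f_{\eta\alpha}f_{\xi\beta}+f_{\eta\beta}f_{\alpha\xi})\\
 &=f_{\eta\alpha}(f_{\eta\xi}f_{\zeta\beta}+f_{\eta\beta}f_{\xi\zeta})+f_{\eta\zeta}f_{\eta\beta}f_{\alpha\xi}=a+y.
\end{align*}
The equation $x=y$ is equivalent to $\Pt(\eta,\alpha,\xi,\zeta)$. In particular, $\nu(x)=\nu(y)$ if $\nu\circ f$ is a frieze. In either case of Setup \ref{set:local}, property (L1) therefore gives
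\begin{equation}\label{equ:cancel}
 \nu(a)\leqslant\nu(x)\ \mbox{ or }\ \nu(a)\leqslant\nu(y)\quad\Longrightarrow\quad x=y.
\end{equation}
Note also that $\nu(x/a)=s(\alpha)/s(\beta)$ and $\nu(y/a)\geqslant s(\xi)/s(\beta)$.

(i): By \eqref{equ:cancel}, the relation $\Pt(\eta,\alpha,\xi,\zeta)$ holds. The hypothesis reads $\nu(f_{\alpha\zeta}f_{\eta\beta})\geqslant\nu(f_{\eta\alpha}f_{\zeta\beta})$. It is invariant under exchanging $\eta$ with $\beta$ and $\alpha$ with $\zeta$, so $\Pt(\beta,\alpha,\xi,\zeta)$ holds too.

Let $\omega$ lie in the open side of $\{\alpha,\zeta\}$ containing $\beta$. Then $\omega$ lies in the side of $\{\zeta,\eta\}$ not containing $\xi$, or in the side of $\{\alpha,\beta\}$ not containing $\xi$. Lemma \ref{lem:substitution}(i) deduces $\Pt(\omega,\alpha,\xi,\zeta)$ from one of the two relations just proved and a trivial one. So $\{\alpha,\zeta\}$ is exact. Exchanging $\alpha$ with $\beta$ and $\zeta$ with $\eta$ shows that $\{\beta,\eta\}$ is exact.

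(ii): For $\xi=\alpha$ there is nothing to prove. Otherwise $\nu(x)<\nu(a)$, so \eqref{equ:cancel} forces $\nu(y)<\nu(a)$. Hence $s(\xi)<s(\beta)$.
\end{proof}

\begin{Proposition}\label{pro:four}
If $f$ is not a frieze, then some set of four edges of $P$ is split by no exact diagonal.
\end{Proposition}

\begin{proof}
We use induction on the number of vertices, which is at least four. If no internal diagonal is exact, then any four edges will do.

Otherwise, let $d=\{\zeta,\eta\}$ be an exact internal diagonal, and set $P_1=[\zeta,\eta]$ and $P_2=[\eta,\zeta]$. By Theorem \ref{thm:known}(ii), we can choose the labels so that $f$ does not restrict to a frieze on $P_2$. By induction there is a set $S$ of four edges of $P_2$ such that
\begin{equation}\label{equ:unsplit}
 \mbox{no diagonal of $P_2$ which is exact for $f$ splits $S$.}
\end{equation}
We will take $S'=S$ if $d\notin S$. If $d\in S$, we obtain $S'$ by replacing $d$ with a suitable edge of $P$ lying in $P_1$. In both cases, $S'$ is split by no diagonal of $P_1$ and by no exact diagonal of $P_2$. It remains to consider exact diagonals $\{\alpha,\beta\}$ with $\alpha\in\oarc{\zeta}{\eta}$ and $\beta\in\oarc{\eta}{\zeta}$.

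Case 1: $d\notin S$. If $\{\alpha,\beta\}$ splits $S$, then so do $\{\beta,\zeta\}$ and $\{\beta,\eta\}$. One of these is exact by Lemma \ref{lem:uncrossing}(i), contradicting \eqref{equ:unsplit}.

Case 2: $S=\{d,J_1,J_2,J_3\}$, where $J_1,J_2,J_3$ occur in this order from $\eta$ to $\zeta$. For $i\in\{1,2\}$, let $Y_i$ be the arc from the last vertex of $J_i$ to the first vertex of $J_{i+1}$. Let $X_i$ be the set of vertices in $\oarc{\zeta}{\eta}$ which are joined to $Y_i$ by an exact diagonal. We claim that, going from $\zeta$ to $\eta$, each vertex of $X_2$ comes strictly before each vertex of $X_1$.

Let $\{\alpha_i,\beta_i\}$ be exact with $\alpha_i\in X_i$ and $\beta_i\in Y_i$, and let $s$ be as in Lemma \ref{lem:uncrossing}. The diagonals $\{\beta_1,\zeta\}$ and $\{\beta_2,\eta\}$ split $S$, so they are not exact. Part (i) of the lemma gives
\[
 s(\beta_1)<s(\alpha_1),\qquad s(\alpha_2)<s(\beta_2).
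\]
Since $\beta_2\in\oarc{\beta_1}{\zeta}$, part (ii) and the first inequality give $s(\beta_2)<s(\alpha_1)$. If $\alpha_1$ were in $[\zeta,\alpha_2]$, then part (ii) and the second inequality would give $s(\alpha_1)<s(\beta_2)$. This proves the claim.

Let $\iota$ be the last vertex of $\{\zeta\}\cup X_2$, and set $I=\{\iota,\iota^+\}$ and $S'=\{I,J_1,J_2,J_3\}$. Then $X_2\subseteq[\zeta,\iota]$ and $X_1\subseteq[\iota^+,\eta]$. Suppose that the exact diagonal $\{\alpha,\beta\}$ splits $S'$. The two members of $S'$ in $[\alpha,\beta]$ are either $I,J_1$ or $J_1,J_2$. In the first case $\alpha\in X_1\cap[\zeta,\iota]$, and in the second $\alpha\in X_2\cap[\iota^+,\eta]$. Both sets are empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
``Only if'': Suppose that no diagonal in $D$ splits the test set $S$. Then the map $f_S$ of Lemma \ref{lem:examples} is a weak frieze with respect to $D$. It is not a frieze, because some diagonal of $P$ splits $S$.

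``If'': Suppose that a weak frieze with respect to $D$ violates a Ptolemy relation, and let $u\neq1$ be the quotient of the two sides. Composing with the homomorphism $K\to L$ of Lemma \ref{lem:localisation} gives a weak frieze $f:\diag(P)\to L$ with respect to $D$ which is still not a frieze.

If $K$ has type II, then (L2) holds. If $K$ has type III, then $\nu\circ f$ is a frieze by Lemma \ref{lem:tropical}. So we are in Setup \ref{set:local}, and Proposition \ref{pro:four} gives four edges which are split by no diagonal in $D$. They form a test set, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $W(D)$ for the set of $K$-valued weak friezes with respect to $D$. By Theorem \ref{thm:known}(i), statement (i) says $W(D)=W(E)$, and (ii) says $W(D)=W(F)$ for some dissection $F$.

A map in $W(E)$ restricts to a frieze on each hull by Theorem \ref{thm:known}(ii), and the edges of the hulls are exact. By Lemma \ref{lem:substitution}(ii),
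\begin{equation}\label{equ:hulls}
 \mbox{if $f\in W(E)$, then all diagonals of all hulls are exact for $f$.}
\end{equation}
Hence $W(E)\subseteq W(D)$, which is the first assertion of the theorem.

Suppose that $K$ has type I. Then $K$ embeds in its ring of formal differences, where its elements are units. For $c_{\alpha\beta}=f(\alpha,\beta)$, Equation \eqref{equ:exchange} is the Ptolemy relation. So Theorem \ref{thm:C} gives $W(D)\subseteq W(E)$, and (i), (ii), (iii) are all true.

From now on, let $K$ have type II or III. If $d$ is an internal diagonal, then the four edges at its end points form a test set, which is split precisely by $d$ and the diagonals crossing $d$. Let $f_d$ be the corresponding map from Lemma \ref{lem:examples}.

(iii)$\Rightarrow$(i): Let $f\in W(D)$ and let $C$ be a block. The restriction of $f$ to $Q_C$ is a weak frieze with respect to $C$, so it is a frieze by (b) and Theorem \ref{thm:B}. The edges of $Q_C$ are exact by (a). By Lemma \ref{lem:substitution}(ii), all diagonals of $Q_C$ are exact. Hence $f\in W(E)$.

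(i)$\Rightarrow$(iii): Suppose that an edge $d$ of $Q_C$ violates (a). No member of $D$ crosses $d$, by Lemma \ref{lem:blocks}(ii). So $f_d\in W(D)=W(E)$, although $d$ is not exact for $f_d$. This contradicts \eqref{equ:hulls}.

Suppose that a test set $S$ of $Q_C$ violates (b). Replace each member of $S$ by an edge of $P$ in the arc it cuts off, obtaining a test set $S'$ of $P$. A diagonal of $Q_C$ splits $S'$ if and only if it splits $S$. By Lemma \ref{lem:blocks}(ii), no member of $D\setminus C$ splits $S'$. So $f_{S'}\in W(D)=W(E)$. But some diagonal of $Q_C$ splits $S'$, which again contradicts \eqref{equ:hulls}.

(i)$\Rightarrow$(ii): Take $F=E$.

(ii)$\Rightarrow$(i): Call a diagonal \emph{free} if it is an internal diagonal of a cell of $F$. If $d$ is free, then $f_d\in W(F)=W(D)$, so no member of $D$ crosses $d$. By Lemma \ref{lem:blocks}(i), no member of $E$ crosses $d$ either.

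Let $e\in E\setminus F$, and let $Q$ be a cell of $F$ whose interior meets $e$. We claim that $Q$ is a triangle. Let $Q$ have $p\geqslant1$ and $q\geqslant1$ vertices in the two open sides of $e$, and $k$ vertices on $e$. Then $pq$ diagonals of $Q$ cross $e$. None of them is free, so they are edges of $Q$, and at most $2-k$ edges of $Q$ cross $e$. Hence $p+q-1\leqslant pq\leqslant2-k$, that is, $p+q+k\leqslant3$.

The cells whose interiors meet $e$ therefore form a subpolygon which is triangulated by $F$ and has $e$ as a diagonal. Its edges belong to $F$ or are edges of $P$. By Theorem \ref{thm:known}(ii) and Lemma \ref{lem:substitution}(ii), the diagonal $e$ is exact for every map in $W(F)$. So $W(D)=W(F)\subseteq W(E)$, and (i) follows.
\end{proof}

\begin{Remark}
When condition (iii) fails, other subtraction free formulae do not repair it. Suppose that each diagonal is assigned a subtraction free rational function of some variables, and that substituting positive real numbers always gives a weak frieze with respect to $D$. The functions then form a weak frieze with respect to $D$ in the semifield of subtraction free rational functions, which has type I. By Theorem \ref{thm:A} they form a weak frieze with respect to $E$, and hence so does each specialisation in $K$. Such formulae therefore miss all of the non-empty set $W(D)\setminus W(E)$. We do not give a description of this set.
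\end{Remark}

\begin{thebibliography}{99}

\bibitem{BC} E.\ Banaian and J.\ Chen, {\it Periodic infinite frieze patterns of type $\Lambda_{p_1,\ldots,p_n}$ and dissections on annuli}, {\tt arXiv:2106.06679}.

\bibitem{BR} A.\ Berenstein and V.\ Retakh, {\it Noncommutative marked surfaces}, Adv.\ Math.\ {\bf 328} (2018), 1010--1087.

\bibitem{CJ} \.{I}.\ \c{C}anak\c{c}\i\ and P.\ J\o rgensen, {\it Friezes, weak friezes, and T-paths}, {\tt arXiv:2005.06230}.

\bibitem{CF} V.\ Chepoi and B.\ Fichet, {\it A note on circular decomposable metrics}, Geom.\ Dedicata {\bf 69} (1998), 237--240.

\bibitem{Cox} H.\ S.\ M.\ Coxeter, {\it Frieze patterns}, Acta Arith.\ {\bf 18} (1971), 297--310.

\bibitem{CHJ} M.\ Cuntz, T.\ Holm, and P.\ J\o rgensen, {\it Non-commutative friezes and their determinants, the non-commutative Laurent phenomenon for weak friezes, and frieze gluing}, {\tt arXiv:2410.13507}.

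\bibitem{Fritz} T.\ Fritz, {\it Abstract Vergleichsstellens\"atze for preordered semifields and semirings I}, SIAM J.\ Appl.\ Algebra Geom.\ {\bf 7} (2023).

\bibitem{HJ} T.\ Holm and P.\ J\o rgensen, {\it Weak friezes and frieze pattern determinants}, {\tt arXiv:2212.11723}.

\bibitem{HJR} T.\ Holm, P.\ J\o rgensen, and M.\ Rubey, {\it Ptolemy diagrams and torsion pairs in the cluster category of Dynkin type $A_n$}, J.\ Algebraic Combin.\ {\bf 34} (2011), 507--523.

\bibitem{Kal} K.\ Kalmanson, {\it Edgeconvex circuits and the traveling salesman problem}, Canad.\ J.\ Math.\ {\bf 27} (1975), 1000--1010.

\bibitem{Sch} R.\ Schiffler, {\it A cluster expansion formula ($A_n$ case)}, Electron.\ J.\ Combin.\ {\bf 15} (2008), \#R64.

\end{thebibliography}
\end{document}
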